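\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
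\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal Rays for Sheaves on a Quadric]{The Extremal Rays of the Effective Cone for Moduli of Sheaves on a Smooth Quadric Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the effective cone of the moduli space of stable sheaves on $\PP^1\times\PP^1$ for every Chern character of positive rank and every polarization. Apart from one boundary divisor in ranks one and two, the cone is spanned by finitely many Brill--Noether divisors of Kronecker modules, and these are selected by numerical conditions on exceptional collections. This proves a corrected form of a conjecture of Ryan. We also compute the cone for the Hilbert scheme of $17$ points. It has an edge that is not cut out by any exceptional bundle, contrary to the picture behind the conjecture.
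\end{abstract}
\maketitle

\section{Introduction}
This paper describes the effective cones of moduli spaces of sheaves on $X=\PP^1\times\PP^1$ by listing their generators in terms of exceptional collections. We work over $\CC$.

On $\PP^2$ such a description is due to Huizenga \cite{Hui} for Hilbert schemes and to Coskun, Huizenga and Woolf \cite{CHW} in general. An exceptional collection resolves the general sheaf, the resolution contains a Kronecker module, and an orthogonal Kronecker module gives the extremal Brill--Noether divisor.

Ryan \cite{Ry} adapted this construction to $X$. His input is an \emph{extremal pair}, which is an exceptional pair subject to six conditions. Assuming that the moduli space has Picard rank three and a small strictly semistable locus, he shows that each extremal pair gives a Brill--Noether divisor on the boundary of the effective cone \cite[Thms.~6.1 and 6.2]{Ry}. He conjectures that these divisors span the cone, and he checks this for Hilbert schemes of at most $16$ points, extending \cite{BC}. Since then, Cavey \cite{Cav} has bounded the effective cones of the Hilbert schemes, and Pedchenko \cite{Ped} has shown that the Picard rank can be $1$, $2$ or $3$.

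Let $H$ be any ample class and let $\xi$ be a Chern character of rank $r>0$. Let $M$ be the moduli space of $H$-Gieseker stable sheaves of character $\xi$, and let $\Eff(M)\subset\Pic(M)_\RR$ be the cone spanned by effective divisors. When the strictly semistable locus has codimension at least two, this is the effective cone of the projective moduli space. We leave aside the trivial cases where $\dim M\le 1$ or $M$ is the Hilbert scheme of one point. Thus \emph{throughout the paper $M\ne\emptyset$, $\Delta(\xi)>\frac12$ and $(r,\Delta(\xi))\neq(1,1)$.}

For $u\in K(X)_\RR$ with rank $r(u)$, $c_1(u)=(a,b)$ and $\mathrm{ch}_2(u)=d$, put $\deg u=a+b$ and $q(u)=ab-r(u)d$. Define two symmetric pairings by
$$(w,u)=\chi(w\otimes u),\qquad m(w,u)=\deg\big(w\otimes u\otimes\OO(1,1)\big).$$
Let $\xi^\perp$ be the orthogonal of $\xi$ for the first pairing, and let $\lambda:\xi^\perp\to\Pic(M)_\RR$ be the Donaldson homomorphism, with the sign used in \cite{Ry}. Let $B$ be the divisor of nonreduced schemes if $r=1$, and the divisor of sheaves that are not locally free if $r=2$.

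\begin{definition}\label{def:adm}
An integral class $w\in\xi^\perp$ is \emph{admissible} if it has one of the following types and, in case $r=1$, satisfies $r(w)\ge0$.

\emph{Type I.} Up to sign, $w$ is the class of a line bundle on $X$ or on a line of one of the rulings, and $m(w,\xi)>0$.

\emph{Type II.} There are a full exceptional collection of bundles $(E_1,\dots,E_4)$ and an index $i\le 3$ as follows. Write $\xi=\sum n_j[E_j]$, and group two adjacent terms into $\gamma=n_i[E_i]+n_{i+1}[E_{i+1}]$. This writes $\xi=\xi_1+\xi_2+\xi_3$ as an ordered sum of three \emph{pieces}. We require that
\begin{enumerate}
\item[(a)] $\chi(\gamma,\gamma)\le0$ or $n_in_{i+1}=0$;
\item[(b)] $q(w)>0$, and $(w,\xi_k)=0$ and $m(w,\xi_k)>0$ for $k=1,2,3$.
\end{enumerate}
Let $\Sigma(\xi)\subset\xi^\perp$ be the cone spanned by the admissible classes.
\end{definition}

In Type II the collection and the index determine $w$ up to scale, so admissibility is a matter of checking signs.

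\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item We have $\Eff(M)=\lambda(\Sigma(\xi))$ if $r\ge3$, and $\Eff(M)=\lambda(\Sigma(\xi))+\RR_{\ge0}B$ if $r\le2$.
\item Up to scale there are finitely many admissible classes, and each of them spans an extremal ray of $\Sigma(\xi)$.
\item If $w$ is admissible, a positive multiple of $\lambda(w)$ is the class of a Brill--Noether divisor $D_V$. Here $V$ lies in the category generated by an exceptional pair. It is a vector bundle, a pure one-dimensional sheaf or a shifted vector bundle according as $r(w)$ is positive, zero or negative.
\item Let $w$ have Type II. The general $U\in M$ is an iterated extension of shifts of the two bundles $E_j^{|n_j|}$, $j\ne i,i+1$, and of a general Kronecker module for the pair $(E_i,E_{i+1})$. If $\chi(\gamma,\gamma)\le0$, this defines a dominant rational map $M\dashrightarrow Kr_N(|n_i|,|n_{i+1}|)$, where $N=|\chi(E_i,E_{i+1})|$.
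\end{enumerate}
\end{theorem}

In particular, if $r\ge3$ and $\lambda$ is injective, the admissible classes are exactly the extremal rays of $\Eff(M)$. So Ryan's conjecture holds, with no assumption on the Picard rank or the polarization, once extremal pairs are replaced by Definition \ref{def:adm}.

We do not claim that our collections satisfy his six conditions, and one part of his picture does fail. In \cite{Ry}, neighboring rays are linked by an exceptional bundle common to their extremal pairs, and \cite[Conj.~4.2]{Ry} is meant to supply such a link for every edge. Write $X_{a,b}=aH_1+bH_2-\frac12B$ as in \cite{Ry}, where $H_1,H_2$ are induced by the two rulings.

\begin{theorem}\label{thm:17}
The extremal rays of $\Eff(X^{[17]})$ are spanned by
$$B,\quad X_{16,0},\quad X_{\frac{112}{15},\frac{16}{15}},\quad X_{\frac{20}3,\frac43},\quad X_{\frac{40}9,\frac{20}9},\quad X_{4,\frac52},\quad X_{\frac{18}5,\frac{14}5}$$
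and their mirror images. No exceptional bundle is orthogonal to the edge joining $X_{\frac{40}9,\frac{20}9}$ and $X_{4,\frac52}$.
\end{theorem}

Our proof starts from the ray and recovers the collection. A class $w$ determines a category $\cW_w$ of Bridgeland semistable objects. We show that general objects of $\cW_w$ are prioritary, which ties the effectivity of $\lambda(w)$ to the condition $U\in\cW_w$. On an extremal ray, the Jordan--H\"older factors of $U$ are semiorthogonal and span a hyperplane of $K(X)$. If two nonproportional factors could move, complete curves in their moduli spaces would give semiorthogonal subspaces of total dimension five in $K(X)_\RR\cong\RR^4$. So all but one type of factor is exceptional.

The model for this argument is Derksen and Weyman's description of cones of weights for quivers without relations \cite{DW2}. Orthogonal pairs of Kronecker modules, which cause the new edge in Theorem \ref{thm:17}, appear in Coskun and Huizenga's work on generic Harder--Narasimhan filtrations \cite{CH2}. Other borrowed ideas are credited where they are used.

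\subsection{Organization}
Sec.~\ref{sec:prelim} gives background and lifts divisors on $M$ to the stack of prioritary sheaves. Sec.~\ref{sec:cat} studies the categories $\cW_w$, and Sec.~\ref{sec:bound} uses them to bound the effective cone. Sec.~\ref{sec:coll} attaches an exceptional collection to each extremal ray of this bound. Sec.~\ref{sec:kron} constructs the divisors and Kronecker fibrations and proves Theorem \ref{thm:main}. Sec.~\ref{sec:ex} proves Theorem \ref{thm:17}.

\section{Preliminaries}\label{sec:prelim}
Put $e_1=(1,0)$, $e_2=(0,1)$, $\one=(1,1)$ and $K=\OO(-2,-2)$. Tensor products and the dual $(\cdot)^\vee$ are derived. Two objects $V,G$ are \emph{orthogonal} if $H^*(V\otimes G)=0$.

\subsection{Slopes and the discriminant}
If $r(u)\neq0$, put $\mu(u)=c_1(u)/r(u)$, $\nu(u)=\deg u/r(u)$ and $\Delta(u)=q(u)/r(u)^2$. Riemann--Roch gives $\chi(u)=r(u)((\mu_1+1)(\mu_2+1)-\Delta)$ and
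\begin{equation}\label{eq:RR}
\chi(u,u)=r(u)^2-2q(u),\qquad \chi(u,u')-\chi(u',u)=2\big(r(u)\deg u'-r(u')\deg u\big).
\end{equation}
For $w\in\xi^\perp$ let $(z_1,z_2)=c_1(w\otimes\xi(\one))$. Then $r(w),z_1,z_2$ are coordinates on $\xi^\perp$, and $z_1z_2=r^2q(w)+r(w)^2q(\xi)$. Hence
$$\cC=\{w\in\xi^\perp: q(w)>0,\ m(w,\xi)>0\}$$
is an open round cone. If $w\in\overline\cC$ has positive rank, then $\zeta=\mu(w)+\mu(\xi)+\one$ satisfies
\begin{equation}\label{eq:zeta}
\zeta_1,\zeta_2>0,\qquad \zeta_1\zeta_2=\Delta(w)+\Delta(\xi),\qquad \zeta_1+\zeta_2\ge2\sqrt{\Delta(\xi)}>1.
\end{equation}
By \emph{duality} we mean the substitution $(U,V)\mapsto(U^\vee,V^\vee\otimes K[1])$ and its effect on $(\xi,w)$. It preserves orthogonality, $q$ and $m$, and it changes the sign of $r(w)$.

\subsection{Exceptional collections and Kronecker modules}
In an exceptional collection, $\RHom(E_j,E_k)=0$ for $j>k$. We use the following results of \cite{KO}. Every exceptional object on $X$ is a shift of a $\nu$-stable vector bundle. For an exceptional pair, $\RHom(E_1,E_2)$ lives in at most one degree. Every exceptional collection extends to a full one, which has length four. By mutation, the new bundles can be inserted at any chosen position.

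An exceptional pair thus generates the derived category of the Kronecker quiver with $N=|\chi(E_1,E_2)|$ arrows. Let $\gamma\ne0$ be a class there with $\chi(\gamma,\gamma)\le0$. Then $\pm\gamma$ is a dimension vector $(a,b)$, and the general module $G$ of this dimension is semistable. It is indecomposable if $N\geq3$, and it is a sum of general modules of dimension $(1,1)$ if $N=2$ \cite{Kac,Dr}. The moduli space of semistable modules is denoted $Kr_N(a,b)$. Since semi-invariants of quivers are spanned by determinants, there is a nonzero object $\overline V$ in this category with $\RHom(\overline V,G)=0$ \cite{Ki,DW1}.

\subsection{Prioritary sheaves}
We call a torsion-free sheaf $U$ \emph{prioritary} if $\Ext^2(U,U(-\one))=0$. A sheaf that is slope semistable for some polarization is prioritary. Walter \cite{Wal} proved that the stack of torsion-free sheaves of class $u$ with $\Ext^2(U,U(-e_1))=0$ is smooth and irreducible, and that its general member is locally free if $r(u)\ge2$. The prioritary sheaves form an open substack $\cP(u)$ of it.

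Write $\cP=\cP(\xi)$, and let $\cS\subset\cP$ be the open substack of $\nu$-semistable sheaves. If $r\ge2$, let $\cP^+$ be the union of $\cP$ and the stack of duals of sheaves in $\cP(\xi^\vee)$. These two stacks meet in the locally free locus. If $r=1$, let $\cP^+=\cP$.

\begin{lemma}\label{lem:gap}
The general member of $\cP(u)$ has $\nu_{\max}-\nu_{\min}\le1$. The general member of a prime divisor in $\cP(u)$ has $\nu_{\max}-\nu_{\min}\le2$.
\end{lemma}
\begin{proof}
Choose a smooth $C\in|\OO(\one)|$ along which the sheaf is locally free. Restriction to $C\cong\PP^1$ is a smooth morphism of stacks \cite[Lemma 4]{Wal}. Bundles on $\PP^1$ with two summands whose degrees differ by at least $k$ have codimension at least $k-1$. Finally, $\nu_{\max}$ and $\nu_{\min}$ lie between the extreme degrees of the restriction.
\end{proof}

\subsection{Brill--Noether divisors}
On any stack of objects with universal family $\cU$, put $\lambda(u)=\det R\Gamma(u\otimes\cU)^{-1}$. If $(V,\xi)=0$, then $\lambda(V)$ has a canonical section wherever $R\Gamma(V\otimes U)$ lives in degrees $0$ and $1$. It vanishes exactly where $H^*(V\otimes U)\neq0$. The closure of its divisor is the \emph{Brill--Noether divisor} $D_V$, which we allow to be empty.

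\begin{lemma}\label{lem:theta}
Let $V$ be a general prioritary bundle, a pure one-dimensional sheaf, or $W[1]$ with $W$ a general prioritary bundle. Suppose that $[V]\in\overline\cC$ and that $V$ is orthogonal to the general $U\in\cP$. Then the canonical section extends to a nonzero section of $\lambda(V)$ on $\cP^+$.
\end{lemma}
\begin{proof}
By duality and smoothness it is enough to treat the general member $U$ of a prime divisor of $\cP$. In the first case \eqref{eq:zeta} gives $\nu(U)+\nu(V)>-1$. Lemma \ref{lem:gap} then gives $H^2(V\otimes U)=\Hom(U,V^\vee\otimes K)^*=0$. In the third case $\nu(U)+\nu(W)<-3$, so $H^0(W\otimes U)=0$. In the second case $V$ is locally the cokernel of a generically invertible matrix. As $U$ is torsion-free, $V\otimes U$ is then a sheaf of dimension one.
\end{proof}

\subsection{The Picard group}
Our goal here is to lift each divisor on $M$ to a section of some $\lambda(u)$ on $\cP$. We begin with the divisors outside $\cS$.

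\begin{prop}\label{prop:unstable}
The stack $\cS$ is nonempty, and $\cP\setminus\cS$ contains finitely many prime divisors. Each such divisor $S$ consists of nonsimple sheaves, and some $\lambda(u)$ has a section on $\cP$ that vanishes along $S$ and nowhere on $\cS$.
\end{prop}
\begin{proof}
Let $S$ be either $\cP$ or a prime divisor, and suppose that its general member $U$ is $\nu$-unstable. Let $U_1,\dots,U_k$ be the Harder--Narasimhan factors, in order of decreasing slope. The Harder--Narasimhan stratum of $U$ has codimension $-\sum_{i<j}\chi(U_i,U_j)$; see \cite[Ch.~15]{LP}. For $i<j$, Lemma \ref{lem:gap} gives $\Hom(U_i,U_j)=\Ext^2(U_i,U_j)=0$. So the numbers $\chi(U_i,U_j)$ with $i<j$ are nonpositive, and their sum is at least $-1$.

By \eqref{eq:RR}, $\chi(U/U_1,U_1)\ge\chi(U_1,U/U_1)+2>0$. As $\Ext^2(U/U_1,U_1)=0$, there is a nonzero map $U/U_1\to U_1$, and $U$ is not simple. Since $M\ne\emptyset$, it follows that $S\neq\cP$, so $\cS\neq\emptyset$. There are finitely many $S$ because sheaves of class $\xi$ with $\nu_{\max}-\nu_{\min}\le2$ are bounded.

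For $U'\in\cS$ we have $\Hom(U_1,U')=\Ext^2(U_1,U')=0$, so $\chi(U_1,\xi)\le0$. By Lemma \ref{lem:gap}, the second vanishing holds on $\cP$ outside codimension two. If $\chi(U_1,\xi)=0$, the determinant of $\RHom(U_1,\cdot)$ is therefore a section on $\cP$ that vanishes at $U$ and nowhere on $\cS$. As $U$ is general in $S$, it vanishes along $S$. In the same way $\chi(\xi,U_k)\le0$, and we are done if equality holds.

Suppose both numbers are negative. Then $\chi(U_1,U_1)\le0$ and $\chi(U_k,U_k)\le0$, so the discriminants $\Delta',\Delta''$ of $U_1,U_k$ are at least $\frac12$. Put $\rho=r(U_1)r(U_k)$, $(k_1,k_2)=\rho(\mu(U_1)-\mu(U_k))\in\ZZ^2$ and $n=k_1+k_2$. Then $0<n\le2\rho$ and
$$-1\le\chi(U_1,U_k)=-n+\frac{k_1k_2}{\rho}-\rho(\Delta'+\Delta''-1).$$
Since $k_1k_2/\rho\le n^2/4\rho\le n/2$, we get $n\le2$. If $n=2$, then $\rho=1$ and $\Delta'=\Delta''=\frac12$. If $n=1$, then $k_1k_2\le0$, and again $\Delta'=\Delta''=\frac12$. By \eqref{eq:RR} both ranks are then even, and so are $k_1$ and $k_2$. This contradicts both $\rho=1$ and $n=1$.
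\end{proof}

For Gieseker moduli spaces and suitable generic polarizations, the next statement is due to Yoshioka; see \cite[Sec.~2]{Ped}. We use the diagonal argument of Ellingsrud--Str\o mme and Beauville \cite{ES,Bea}.

\begin{prop}\label{prop:pic}
The map $\lambda:K(X)_\QQ\to\Pic(\cS)_\QQ$ is surjective.
\end{prop}
\begin{proof}
Choose $l$ such that $U(l,l)$ is globally generated with no higher cohomology for all $U\in\cS$. Let $E_0=\OO(-l,-l)^n$, with $n$ so large that nonsurjective maps have codimension at least two in each $\Hom(E_0,U)$.

Let $\delta>0$ be a constant, and let $P$ denote Hilbert polynomials for $\OO(\one)$. A nonzero map $\alpha:E_0\to U$, with $U$ torsion-free, is $\delta$-stable if
$$\frac{P_{U'}+\epsilon\delta}{r(U')}<\frac{P_U+\delta}{r}$$
for all proper nonzero $U'\subset U$. Here $\epsilon=1$ if $U'$ contains the image of $\alpha$, and $\epsilon=0$ otherwise. The saturated subsheaves of slope $\nu(\xi)$ of members of $\cS$ form a bounded family. So for $\delta\gg0$, stability and semistability both mean that $U\in\cS$ and that no subsheaf of equal slope and smaller rank contains the image of $\alpha$. These pairs therefore have a fine projective moduli space $Y$, by \cite[Thm.~3.8]{Wan} and \cite[Thm.~1]{Lin}. It is open in the vector bundle $\Hom(E_0,\cU)$ over $\cS$, with complement of codimension at least two. Thus $Y$ is smooth and irreducible, and $\Pic(Y)=\Pic(\cS)$.

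On $Y\times Y$, let $F$ be the shift by $[-1]$ of the cone of
$$\OO\oplus\RHom(\cU_1,\cU_2)\to\Hom(E_0,\cU_2),\qquad(b,\psi)\mapsto\psi\alpha_1-b\alpha_2.$$
Since $\Ext^2$ vanishes on $\cS\times\cS$, the complex $F$ is represented by a map of bundles $F^0\to F^1$ whose ranks differ by $\dim Y-1$. Its kernel at a point is the space of morphisms between two stable pairs, so it drops rank exactly on the diagonal. By the Porteous formula, $c_{\dim Y}(-F)$ is a positive multiple of the diagonal. The Beilinson resolution of the diagonal of $X$ writes $[F]$ in terms of exterior products of classes $R\Gamma(u\otimes\cU)$ and their duals. Hence the Chern classes of the $R\Gamma(u\otimes\cU)$ generate the rational Chow ring of $Y$. In degree one this is the claim.
\end{proof}

\begin{cor}\label{cor:lift}
Let $D\subset M$ be a prime divisor, with $D\ne B$ if $r\le2$. Then a positive multiple of $D$ is cut out by a section of $\lambda(u)$ on $\cP$, for some $u\in\xi^\perp$. If $r\le2$, then $r(u)\ge0$.
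\end{cor}
\begin{proof}
Stable sheaves are simple, so $D$ meets $\cS$ by Proposition \ref{prop:unstable}. A multiple of the corresponding prime divisor of $\cS$ is cut out by a section of some $\lambda(u)$. Multiplying by powers of the sections of Proposition \ref{prop:unstable} removes its poles on $\cP$ and does not change its divisor on $\cS$ or on $M$. Scalar automorphisms act on $\lambda(u)$ with weight $-(u,\xi)$, so $u\in\xi^\perp$.

Let $r\le2$. We claim that $B$ is a prime divisor of $\cS$, whose general point lies on a curve $\PP^1$ parametrizing the kernels of the surjections $U'\to\OO_x$ for a fixed $U'$ and $x$. This is classical for $r=1$. For $r=2$, the locus where $U^{**}/U$ has length $\ell$ has codimension $\ell$ by \cite[Thm.~6.A.1]{HL}, and it is irreducible for $\ell=1$. So we only need one $\nu$-semistable sheaf of class $\xi+[\OO_x]$, which has positive discriminant. Up to twist and symmetry, we may take a subsheaf of finite colength in $\OO^2$, in $\OO(1,0)\oplus\OO(0,1)$, or in a nonsplit extension of $\OO(0,1)$ by $\OO(1,-1)$.

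On such a curve $\lambda(u)$ has degree $r(u)$. The general one does not lie in the zero locus of our section, so $r(u)\ge0$.
\end{proof}

\section{Corresponding Categories}\label{sec:cat}
In this section we attach a category $\cW_w$ to a class $w$. We show that it is a category of quiver representations, that it is essentially hereditary, and that its general objects are prioritary.

\subsection{Stability conditions}
For $\tau=(\tau_1,\tau_2)$ with $\operatorname{Im}\tau_j>0$, let $\sigma_\tau$ be the Bridgeland stability condition of \cite{Bri,AB} with central charge
$$Z_\tau(u)=-\textstyle\int e^{-\tau}\mathrm{ch}(u)=-d+b\tau_1+a\tau_2-r(u)\tau_1\tau_2.$$
We use the following facts, for which \cite[Sec.~6]{MS} is a general reference.
\begin{enumerate}
\item[(S1)] $\sigma_\tau$ is continuous in $\tau$, stability is open in $\tau$, and tensoring by $\OO(p)$ takes $\sigma_\tau$ to $\sigma_{\tau+p}$. As $X$ has no negative curves, semistable objects have $q\ge0$ \cite[Thm.~3.5]{BMS}.
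\item[(S2)] Every line bundle $\OO(p)$ is stable \cite{AM1}. Its phase is
$$\phi_\tau(p)=1+\tfrac1\pi\big(\arg(p_1-\tau_1)+\arg(p_2-\tau_2)\big),\qquad\arg\in(-\pi,0).$$
\item[(S3)] Let $L=\operatorname{Im}\tau$. The stable objects of phase $0$ are the $\OO_x[-1]$ and the $\mu_L$-stable bundles with $\operatorname{Im}Z_\tau=0$. A sheaf is semistable of phase $0$ exactly when it is torsion-free and $\mu_L$-semistable with $\operatorname{Im}Z_\tau=0$.
\item[(S4)] An $H$-Gieseker stable sheaf of positive rank is stable, with phase in $(0,1)$, for suitable $\tau$ near the large volume limit \cite[Sec.~14]{Bri}.
\end{enumerate}
Jordan--H\"older factors of the form $\OO_x[-1]$ will be called \emph{point factors}.

Let $\Omega\supset\cC$ be the set of real classes $w$ with $q(w)>0$, omitting those of rank zero and negative degree. Given $w\in\Omega$ and $\tau_1$, there are unique $\tau_2$ and $\phi\in(-1,1)$ such that $(w,\cdot)$ is a positive multiple of $\operatorname{Im}(e^{-i\pi\phi}Z_\tau)$. Indeed, $(w,\OO(p))=\operatorname{Im}((p_1-\tau_1)\ell(p_2))$ for a unique complex affine function $\ell$, and $q(w)>0$ says that $\ell$ has a root in the upper half plane. The pair $(\tau_2,\phi)$ depends continuously on $(w,\tau_1)$, and $\phi$ has the sign of $r(w)$. Let $\cW_w$ be the abelian category of $\sigma_\tau$-semistable objects of phase $\phi$. Lemma \ref{lem:heart} will show that it does not depend on $\tau_1$.

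If $r(w)>0$ we may take $\tau_j=-\mu_j(w)-1+i\sqrt{\Delta(w)}$ and $\phi=\frac12$. Then $\operatorname{Im}Z_\tau$ is a positive multiple of $m(w,\cdot)$, and for $p\in\RR^2$ we have
\begin{equation}\label{eq:Q}
\phi_\tau(p)>\phi\iff p+\mu(w)+\one\text{ has positive entries with product}>\Delta(w).
\end{equation}
If $r(w)<0$, then $\cW_w=\cW_{-w}[-1]$. If $r(w)=0$, then $\cW_w$ is described by (S3) with $L=c_1(w)$. In all cases
\begin{equation}\label{eq:mass}
m(w,A)>0\quad\text{for every nonzero $A\in\cW_w$ without point factors.}
\end{equation}

\subsection{Beilinson hearts}
For $p\in\ZZ^2$, let $\cH_p$ consist of the objects $G$ such that $\RHom(\OO(p'),G)$ lives in degree $1$ for all $p'\in p+\{0,1\}^2$. By Beilinson's theorem this is the heart of a bounded t-structure, equivalent to the modules over a quiver with relations. Its simple objects are
$$\OO(p)[-1],\quad\OO(p-e_1),\quad\OO(p-e_2),\quad\OO(p-\one)[1].$$
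A module $G$ is \emph{$w$-semistable} if $(w,G)=0$ and $(w,A)\le0$ for all submodules $A$. For rational $w$ these modules have projective moduli spaces, and a power of $\lambda(w)$ descends to an ample bundle on them \cite{Ki}.

Call $p$ \emph{adapted} to $w$ if $\phi_\tau(p)>\phi>\phi_\tau(p-\one)$. This condition is open in $w$. It does not depend on $\tau_1$, because $\phi_\tau(p)-\phi\in\ZZ$ exactly when $(w,\OO(p))=0$. Along a lattice path with steps alternately $e_1$ and $e_2$, the function $\phi_\tau$ increases strictly from $-1$ to $1$. The first point of the path with $\phi_\tau(p)>\phi$ is adapted. The next lemma is the quiver region argument of \cite{ABCH,AM2}.

\begin{lemma}\label{lem:heart}
If $p$ is adapted to $w$, then $\cW_w$ is the category of $w$-semistable modules in $\cH_p$.
\end{lemma}
\begin{proof}
Changing one coordinate of $p$ changes $\phi_\tau(p)$ by less than $1$. So the simple modules, and hence all modules, have phases in $(\phi-1,\phi+1)$.

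Let $G\in\cW_w$. There are nonzero maps from its lowest shifted $\cH_p$-cohomology object and to its highest one, and comparing phases gives $G\in\cH_p$. For a submodule $A$, the triangle $(G/A)[-1]\to A\to G$ shows that $A$ has phases in $(\phi-1,\phi]$. So $(w,A)\le0$.

Conversely, let $G$ be a $w$-semistable module, and let $G'\to G\to G''$ separate the phases $>\phi$ from those $\le\phi$. The same comparison puts the cohomology of $G'$ in degrees $-1,0$ and that of $G''$ in degrees $0,1$. By the long exact sequence both are modules. If $G'\neq0$ then $(w,G')>0$, so $G'=0$. Now $(w,G)=0$ forces all phases of $G$ to equal $\phi$.
\end{proof}

Since $\cH_p^\vee=\cH_{\one-p}$, the categories $\cW_w$ are compatible with duality.

If $w$ is a positive multiple of $[\OO(-p)]$, we define $\cW_w$ to be the category of $w$-semistable modules in $\cH_p$. It consists of all complexes
\begin{equation}\label{eq:line}
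\OO(p-\one)^a\to\OO(p-e_1)^b\oplus\OO(p-e_2)^c
\end{equation}
in degrees $-1,0$. In the rest of this section, $w$ is either such a class or an element of $\Omega$.

\subsection{Vanishing of obstructions}
The idea of following phases while twisting is taken from Li and Zhao \cite{LZ}.

\begin{lemma}\label{lem:van}
Let $A,A'\in\cW_w$, and suppose one of them has no point factors. Then $\Ext^i(A,A'(-s))=0$ for all $i\ge2$ and $s\in\{0,1\}^2$.
\end{lemma}
\begin{proof}
For the complexes \eqref{eq:line} this follows from the cohomology of line bundles. So let $w\in\Omega$, and put $t=(2,2)-s$. By Serre duality we need $\Hom(A',A(-t)[j])=0$ for $j\le0$.

Let $G$ be $\sigma_\tau$-stable. If $Z_\tau(G)$ depends on $\tau_1$, then $\partial_{\tau_1}\log Z_\tau(G)=1/(\tau_1-\rho)$, where
$$\rho=\frac{a\tau_2-d}{r(G)\tau_2-b},\qquad\operatorname{Im}\rho=-\frac{q(G)\operatorname{Im}\tau_2}{|r(G)\tau_2-b|^2}\le0.$$
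So this derivative has negative imaginary part, and the same holds for $\tau_2$. Along the path $\tau+ht$, $h\in\RR$, the phase of a stable object therefore never increases. It decreases strictly unless the class is a multiple of $[\OO_x]$.

At each $h$, the stable factors of $A$ remain stable nearby, and their phases bound the largest phase $\phi^+_{\tau+ht}(A)$. Hence this continuous function of $h$ is nonincreasing. If $A$ has no point factors, it drops strictly at $h=0$. Then $\phi^+_\tau(A(-t))=\phi^+_{\tau+t}(A)<\phi$, which gives the vanishing. If instead $A'$ has no point factors, the same argument gives $\phi^-_\tau(A'(t))>\phi$.
\end{proof}

\subsection{General objects}
Let $\cM_w(u)$ be the stack of objects of $\cW_w$ of class $u\ne0$. By Lemma \ref{lem:heart} it is open in the stack of complexes.

\begin{prop}\label{prop:gen}
Let $r(w)>0$. Then $\cM_w(u)$ is smooth. Outside a nowhere dense closed subset, its members $G$ have the following form.
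\begin{enumerate}
\item If $r(u)>0$, then $G$ is a prioritary sheaf.
\item If $r(u)=0$, then $G$ is a pure one-dimensional sheaf.
\item If $r(u)<0$, then $G^\vee[1]$ is a prioritary sheaf.
\end{enumerate}
The subset has codimension at least two if $|r(u)|\ge2$, or if $u=\xi$ and $w\in\cC$.
\end{prop}
\begin{proof}
Write $\cM=\cM_w(u)$. It is smooth by Lemma \ref{lem:van}. Comparing phases with $\OO_x$, or using \eqref{eq:line}, we see that $\Ext^i(G,\OO_x)=0$ for $i\ne0,1$. So the universal object is locally a map of bundles $f:F^{-1}\to F^0$. The argument for $G^\vee[1]$ is the same, so assume $r(u)\ge0$.

The Koszul resolution of $I_x$ and Lemma \ref{lem:van} give $\Ext^2(G,G\otimes I_x)=0$. Hence the derivative
$$\Ext^1(G,G)\to\Ext^1(G,G\otimes\OO_x)=\Hom(\ker f_x,\coker f_x)$$
of $f$ is surjective. It follows that $D_k=\{\dim\ker f\ge k\}$ has codimension $k(k+r(u))$ in $\cM\times X$. So the $G$ that degenerate on all of $X$ have codimension at least $r(u)+1$, and those that degenerate along a curve have codimension at least $r(u)$. If $G$ degenerates only on a finite set, it is a torsion-free sheaf, and it is prioritary by Lemma \ref{lem:van}. This proves everything except the last claim for $u=\xi$ and $r=1$.

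In that case twist so that $\mu(\xi)=0$. Suppose the general member $G$ of a prime divisor degenerates along a curve $\Gamma$. By the estimates above, $G$ is a sheaf and $\dim\ker f_x\le1$ for all $x$.

Two points $x,y$ on no common line of a ruling are the intersection of two curves in $|\OO(\one)|$. Since $\Ext^3(G,G\otimes K)=0$, we get $\Ext^2(G,G\otimes I_{x,y})=0$. So among such triples $(G,x,y)$, those with $G$ degenerate at both points have codimension $4$ in $\cM\times X^2$. Our divisor would give a subset of codimension $3$, unless $\Gamma$ is a single line of a ruling.

On that line $f$ has a kernel $N$ of rank one and a locally free cokernel $C$ of rank two, with $\deg C=\deg N$. The sheaf $N=\ker(G(-\Gamma)\to G)$ embeds in $G$. By \eqref{eq:zeta} and \eqref{eq:Q}, the phase of $\OO$ exceeds $\phi$. So $H^0(G)=0$ and $\deg N<0$. As $\Ext^2(G,G(-\Gamma))=0$, the derivative $\Ext^1(G,G)\to\Hom(N,C)$ is surjective, and its target has dimension at least $2-\deg N\ge3$. So degeneracy along a fixed line has codimension at least three near $G$. The lines move in one-parameter families, so this is a contradiction.
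\end{proof}

The estimate for $D_1$ applies equally to $\cP(u)$. It shows that the sheaves which are not locally free have codimension at least $r(u)-1$. In particular, if $r\geq3$, every section of $\lambda(u)$ on $\cP$ extends to $\cP^+$.

\subsection{Orthogonal objects}
The next lemma uses the Gaeta resolutions of Coskun and Huizenga \cite{CH1}.

\begin{lemma}\label{lem:orth}
Let $r(w)>0$ and $\cP(w)\neq\emptyset$, and let $V\in\cP(w)$ be general. Then every object orthogonal to $V$ is a direct sum of shifts of objects of $\cW_w$. This applies in particular when $V$ is an exceptional bundle.
\end{lemma}
\begin{proof}
Choose $p\in\ZZ^2$ minimal among the points satisfying the right side of \eqref{eq:Q}. Then $\cW_w$ is the category of $w$-semistable modules in $\cH_p$. Pairing with the simple modules gives
$$w=c_0[\OO(-p)]+c_1[\OO(-p-e_1)]+c_2[\OO(-p-e_2)]-c_3[\OO(-p-\one)],$$
where $c_0=(w,\OO(p))>0$ and $c_j=-(w,\OO(p-e_j))\ge0$ for $j=1,2$. If $c_3<0$, the corresponding sum of line bundles is a rigid, hence general, member of Walter's stack, and it is not in $\cP(w)$. So $c_3\ge0$.

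By Bertini, a general map
$$V^{-1}=\OO(-p-\one)^{c_3}\longrightarrow V^0=\OO(-p)^{c_0}\oplus\OO(-p-e_1)^{c_1}\oplus\OO(-p-e_2)^{c_2}$$
is injective with torsion-free cokernel. The cokernel is prioritary, because $\Ext^1(V^{-1},V^0(-\one))$ and the $\Ext^2(V^j,V^j(-\one))$ vanish. These cokernels form a complete family, because $\Ext^2(V^0,V^{-1})$ and the $\Ext^1(V^j,V^j)$ vanish. So $V$ has such a resolution.

The functors $H^1(V^j\otimes\cdot)$ are exact on $\cH_p$, and the other $H^i(V^j\otimes\cdot)$ vanish there. Thus an object is orthogonal to $V$ exactly when
$$H^1(V^{-1}\otimes G)\to H^1(V^0\otimes G)$$
is bijective for each of its cohomology modules $G$. This map is then injective for every submodule $A\subset G$, so $(w,A)\le0$ and $G\in\cW_w$. By Lemma \ref{lem:van} there are no higher Ext groups between the cohomology modules, so the object splits.
\end{proof}

\section{A Bound for the Effective Cone}\label{sec:bound}
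Let $\Theta\subset\overline\cC$ be the closure of the set of $w\in\cC$ such that the general $U\in\cP$ lies in $\cW_w$. In this section we show that $\Theta$ contains the classes produced by Corollary \ref{cor:lift}.

Near a point of $\cC$ a single heart is adapted, and semistability of the general $U$ is given by finitely many weak linear inequalities. So the general $U$ lies in $\cW_w$ for every $w\in\Theta\cap\cC$. By (S4), $\Theta$ contains a nonempty open set of classes of positive rank. If $r=1$, then $\Theta$ has no class of negative rank, because $U$ receives a nonzero map from some $\OO_x[-1]$.

\begin{lemma}\label{lem:bdry}
The set $\Theta\cap\partial\cC$ consists of finitely many rays, each spanned by an admissible class of Type I.
\end{lemma}
\begin{proof}
If $\mu(\xi)-p+\one$ has positive entries with product greater than $\Delta(\xi)$, then $\chi(\OO(p),U)>0$ and $\Ext^2(\OO(p),U)=0$ for $U\in\cS$. So $\Hom(\OO(p),U)\ne0$, and $\phi_\tau(p)\le\phi$ for every class in $\Theta\cap\cC$.

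Let $0\ne w\in\Theta\cap\partial\cC$. By duality we may assume that $w$ is a limit of classes $w_n\in\Theta\cap\cC$ of nonnegative rank.

Suppose $r(w)>0$, so that $\Delta(w)=0$. Choose $p$ with $p+\mu(w)+\one\in(0,1]^2$. By \eqref{eq:Q}, $\phi_\tau(p)>\phi$ for $w_n$ when $n\gg0$. We have $\mu(\xi)-p+\one\ge\zeta$ entrywise, and $\zeta_1\zeta_2=\Delta(\xi)$. The first paragraph forces equality, so $\mu(w)=-p$ and $w$ is a multiple of $[\OO(-p)]$.

Suppose $r(w)=0$, say $c_1(w)=(1,0)$. Then $(w,\OO(p))=p_2-\mu_2(\xi)$. If $\mu_2(\xi)\notin\ZZ$, take $p_2=\lceil\mu_2(\xi)\rceil$ and $p_1\ll0$. For $n\gg0$ we have $(w_n,\OO(p))>0>(w_n,\OO(p-\one))$, which implies $\phi_\tau(p)>\phi$. This contradicts the first paragraph. So $\mu_2(\xi)\in\ZZ$, and $w$ is the class of a line bundle on a line.

Finally, $\chi(\xi(p))=0$ has finitely many integer solutions since $\Delta(\xi)\neq0$.
\end{proof}

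Next we rule out point factors.

\begin{lemma}\label{lem:nopoint}
Let $r\ge2$, and let $w\in\Theta\cap\cC$ be rational of rank zero. Then the general $U$ has no point factors in $\cW_w$.
\end{lemma}
\begin{proof}
Let $L=c_1(w)$. Call a sheaf \emph{good} if it has a filtration whose factors are $\mu_L$-stable bundles of equal slope. We prove by induction on the rank that a general $\mu_L$-semistable sheaf $U$, of any class of rank at least two, is good or is a twist of an extension of $I_x$ by a trivial bundle. In the second case $\Delta\le\frac12$, so this gives the lemma.

The sheaf $U$ is locally free, and we may assume it is not $\mu_L$-stable. Consider the stack of sequences $0\to F\to U\to Q\to0$ with $F,Q$ torsion-free and $\mu_L$-semistable of equal slope. All $\Ext^2$ groups among these sheaves vanish. So the stack is smooth over the stack of pairs $(F,Q)$, and $\Ext^1(U,U)\to\Ext^1(F,Q)$ is onto. By generic smoothness, $\Ext^1(F,Q)=0$ for every such sequence when $U$ is general. Moreover, we may choose one sequence in which $F$ and $Q$ are general. If both are good, so is $U$.

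If $Q$ is not good, it has rank one or the induction applies to it. Either way, after a twist, $U$ maps onto an ideal sheaf $I_Z$ of the same slope with $Z\ne\emptyset$. The kernel $F'$ is locally free and $\Ext^1(F',I_Z)=0$. So $\Hom(F',\OO)\to\Hom(F',\OO_Z)$ is onto. A semistable bundle of slope zero has at most as many independent sections as its rank, with equality only if it is trivial. Hence $F'$ is trivial and $Z$ is a point.

The dual of a locally free extension of $I_x$ by a trivial bundle has the same form. So if the bundle $F$ is not good, then $F^\vee$, and hence $U^\vee$, maps onto a twist of $I_x$. The previous paragraph then applies to $U^\vee$.
\end{proof}

\begin{lemma}\label{lem:ineq}
Let $s\neq0$ be a section of $\lambda(u)$ on $\cP$, and let $w\in\Theta\cap\cC$. If $r(w)=0$, assume that $w$ is rational and $r\ge2$. If $r(w)<0$, assume that $s$ extends to $\cP^+$. Then $(u,A)\le0$ for every subobject $A$ in $\cW_w$ of the general $U$.
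\end{lemma}
\begin{proof}
Scaling the extension class gives a $\mathbb G_m$-equivariant degeneration of $U$ to $A\oplus U/A$ in $\cM_w(\xi)$. The section $s$ is regular at the limit. For $r(w)\ne0$ this holds because $s$ extends over $\cM_w(\xi)$ by Proposition \ref{prop:gen}. For $r(w)=0$ the limit is a slope semistable bundle by Lemma \ref{lem:nopoint}, so it lies in $\cP$. We have $s(U)\ne0$, and the order of vanishing of $s$ at the limit is the Hilbert--Mumford weight $-(u,A)$.
\end{proof}

\begin{prop}\label{prop:bound}
Let $s\ne0$ be a section of $\lambda(u)$ on $\cP$. If $r(u)<0$, assume that $r\ge2$ and that $s$ extends to $\cP^+$. Then $u\in\Theta$.
\end{prop}
\begin{proof}
Choose a rational $w_0$ of positive rank in the interior of $\Theta$, and put $w_t=(1-t)w_0+tu$. Let $T$ be the interval of those $t\in[0,1)$ with $w_t\in\cC$.

Suppose that $t\in T$ and $w_t\in\Theta$, and work in a heart adapted to $w_t$. A submodule $A$ of the general $U$ has either $(w_t,A)<0$, or $(w_t,A)=0$ and then $(u,A)\le0$ by Lemma \ref{lem:ineq}. So $w_{t'}\in\Theta$ for $t'$ slightly larger than $t$. As $\Theta$ is closed, $w_t\in\Theta$ for all $t\in\overline T$. If $u\in\overline\cC$, this proves the claim.

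Otherwise the segment leaves $\cC$ at a point of $\Theta\cap\partial\cC$ different from $u$. By Lemma \ref{lem:bdry}, this confines $w_0$ to a finite union of planes. But $w_0$ was an arbitrary rational point of an open set.
\end{proof}

\section{Corresponding Exceptional Collections}\label{sec:coll}
In this section we recover an exceptional collection from an extremal ray. The convex hull of $\Theta$ is a closed cone containing no line, and its extremal rays lie in $\Theta$. Those on $\partial\cC$ are described by Lemma \ref{lem:bdry}.

Fix $w\in\cC$ spanning an extremal ray, and an adapted heart $\cH_p$. Let $A_1,\dots,A_k$ be the distinct Jordan--H\"older factors in $\cW_w$ of the general $U$, with multiplicities $m_1,\dots,m_k$.

\begin{lemma}\label{lem:span}
The classes $[A_j]$ span the hyperplane $w^\perp$, and no $A_j$ is a point factor. There are only finitely many possibilities for the ray of $w$, and they are rational.
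\end{lemma}
\begin{proof}
If $(u,A_j)=0$ for all $j$, then $u\in\xi^\perp$ and $U$ is $(w\pm\epsilon u)$-semistable for small $\epsilon$. By extremality $u\in\RR w$. So the $[A_j]$ span $w^\perp$, and we may take $w$ rational.

If $r=1$, then every class of rank zero in $\cC$ lies in $\Theta$ by (S3), so none of them is extremal. If $r\ge2$, Lemma \ref{lem:nopoint} excludes point factors.

For finiteness we may assume $r(w)\ge0$ by duality. By \eqref{eq:zeta} and \eqref{eq:Q}, or directly when $r(w)=0$,
$$\phi_\tau\big(\mu(\xi)-\sqrt{\Delta(\xi)}\,\one\big)\le\phi\le\phi_\tau(\mu(\xi)).$$
So on a fixed alternating lattice path, $p$ can be chosen from a finite set independent of $w$. In each $\cH_p$ the dimension vectors of the $A_j$ are bounded by that of $U$, and they determine the ray.
\end{proof}

The next proof uses the local quiver of Le Bruyn and Procesi \cite{LBP}.

\begin{lemma}\label{lem:order}
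The factors can be ordered so that $\RHom(A_i,A_j)=0$ for $i>j$.
\end{lemma}
\begin{proof}
In the variety of $w$-semistable modules of class $\xi$, those without point factors form a saturated open subset. It is smooth by Lemma \ref{lem:van}. Let $G=\bigoplus A_j^{m_j}$. By Luna's slice theorem \cite{Lu}, the quotient and its stratification by stabilizers are modeled near $G$ on the action of $\prod\mathrm{GL}(m_j)$ on $\Ext^1(G,G)$. This is the space of representations of dimension $(m_j)$ of the quiver with $\dim\Ext^1(A_i,A_j)$ arrows from $i$ to $j$.

As $U$ is general, $G$ lies in the open stratum, so every closed orbit in this space is a fixed point. An oriented cycle through two or more distinct vertices would give a simple representation of dimension at least two, and hence a closed orbit that is not fixed. So there is no such cycle, and we can arrange that $\Ext^1(A_i,A_j)=0$ for $i>j$. The remaining groups vanish by stability and Lemma \ref{lem:van}.
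\end{proof}

\begin{prop}\label{prop:key}
All factors $A_j$ with $\Ext^1(A_j,A_j)\ne0$ have proportional classes.
\end{prop}
\begin{proof}
Suppose not. Choose three factors with independent classes, two of which are not rigid. Rename them $A_1,A_2,A_3$, keeping their order, and let $A_i,A_j$ with $i>j$ be nonrigid.

\emph{Step 1: Move each of the two factors in a complete curve.} Fix $l\in\{i,j\}$. Choose a rational class $u$ such that $(u,A_n)$ has the sign of $n-l$ for $n=1,2,3$. Put $w'=w+\epsilon u$ with $\epsilon>0$ small and rational. Then $A_l$ is $w'$-stable, and every $w'$-semistable module $G$ of class $[A_l]$ lies in $\cW_w$. Such a $G$ has no submodule $A_n$ with $n>l$ and no quotient $A_n$ with $n<l$. The corresponding Hom groups therefore vanish. So do the Euler characteristics, by Lemma \ref{lem:order}, and the groups $\Ext^{\ge2}$, by Lemma \ref{lem:van}. Hence
\begin{equation}\label{eq:fam}
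\RHom(A_n,G)=0\quad(n>l),\qquad\RHom(G,A_n)=0\quad(n<l).
\end{equation}

The moduli space of $w'$-semistable modules is projective, and it has positive dimension at $A_l$. By semistable reduction there is a nonconstant family $\cG_l$ of such modules over a smooth projective curve $C_l$, with one fiber equal to $A_l$. Let $\Phi_l$ be its derived pushforward to $X$. Then \eqref{eq:fam} holds with $\Phi_l$ in place of $G$. As $A_l$ is $w$-stable, $C_l$ is not contracted in the moduli space of $w$-semistable modules. Riemann--Roch on $C_l$ gives
$$(w,\Phi_l)=-\deg\lambda(w)|_{C_l}\ne0.$$

\emph{Step 2: Show that $\RHom(\Phi_i,\Phi_j)=0$.} We first arrange that $\Ext^2$ vanishes from each fiber of $\cG_i$ to each fiber of $\cG_j$. By Lemma \ref{lem:van}, this can fail only if the two fibers have a point factor at the same point. Only finitely many fibers have point factors, so it suffices to translate $\cG_j$ and $A_j$ by a general element of $\mathrm{PGL}_2\times\mathrm{PGL}_2$. This preserves \eqref{eq:fam}, whose proof used only classes and stability.

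The relative $\RHom(\cG_i,\cG_j)$ on $C_i\times C_j$ is now a map between bundles of equal rank. By \eqref{eq:fam}, its determinant has no zero on one horizontal and one vertical curve. Their sum is ample, so the determinant has no zero at all. Grothendieck duality gives $\RHom(\Phi_i,\Phi_j)=0$.

\emph{Step 3: Count dimensions.} Let $K_1\subset K(X)_\RR$ be spanned by $[\Phi_i]$ and the $[A_n]$ with $n\ge i$. Let $K_2$ be spanned by $[\Phi_j]$ and the $[A_n]$ with $n<i$. We have shown that $\chi(K_1,K_2)=0$. The $[A_n]$ are independent in $w^\perp$, and the $[\Phi_l]$ are not in $w^\perp$. So $\dim K_1+\dim K_2=5$. This is impossible, as $\chi$ is nondegenerate on a space of dimension four.
\end{proof}

\begin{theorem}\label{thm:nec}
The ray of $w$ is spanned by an admissible class of Type II. Consequently $\Theta\subset\Sigma(\xi)$.
\end{theorem}
\begin{proof}
For distinct factors, $\dim\Ext^1(A_i,A_j)=-\chi(A_i,A_j)$. By Lemma \ref{lem:order} and Proposition \ref{prop:key}, there are thus no extensions between distinct nonrigid factors. Moreover, the nonrigid factors all have extensions with the same rigid factors, in the same directions. So we may assume that they are consecutive in the ordering.

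The rigid factors are shifts of exceptional bundles, and they form an exceptional collection. Their classes are independent and lie in $w^\perp$, so there are at most three of them. By Lemma \ref{lem:span} and Proposition \ref{prop:key} there are at least two.

If every factor is rigid, there are exactly three. Append a fourth bundle to the collection and take $i=3$, so that $n_4=0$.

Otherwise let $\gamma$ be the total class of the nonrigid factors. Then $\gamma\neq0$ and $\chi(\gamma,\gamma)\le0$. Complete the collection by inserting bundles at the position of these factors. By semiorthogonality, $\gamma$ lies in the span of the new bundles. It is not a multiple of one exceptional class, so two bundles were inserted. We take them as $E_i,E_{i+1}$.

In both cases each piece of $\xi$ is a nonempty sum of classes of factors. Condition (b) now follows from \eqref{eq:mass}. The last claim follows by combining this with Lemma \ref{lem:bdry}.
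\end{proof}

\section{Kronecker Fibrations and Extremal Rays}\label{sec:kron}
In this section we go in the other direction, from an admissible class to a divisor.

\subsection{Classes of Type I}
\begin{lemma}\label{lem:I}
If $w$ has Type I, then the corresponding sheaf or shifted line bundle is orthogonal to the general $U$.
\end{lemma}
\begin{proof}
Restriction to a line of a ruling is a smooth morphism on $\cP$, so the general $U$ is balanced on the line. This settles rank zero. Otherwise, by duality and twisting, assume $w=[\OO]$. Then
$$\xi=r\zeta_2[\OO(-e_1)]+r\zeta_1[\OO(-e_2)]-r(\zeta_1+\zeta_2-1)[\OO(-\one)].$$
By \eqref{eq:zeta} this is the class of a complex \eqref{eq:line} with $p=0$. Such complexes have no cohomology, and the general one lies in $\cP$ by Proposition \ref{prop:gen}.
\end{proof}

\subsection{Classes of Type II}
\begin{theorem}\label{thm:suff}
Let $w$ have Type II. Then $w\in\Theta\cap\cC$, and parts (3) and (4) of Theorem \ref{thm:main} hold for $w$, with $V$ as in Lemma \ref{lem:theta}. Moreover, if $\lambda(u)$ has a nonzero section on $\cP^+$, then
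\begin{equation}\label{eq:two}
(u,\xi_1)\ge0\quad\text{and}\quad(u,\xi_3)\le0.
\end{equation}
\end{theorem}
\begin{proof}
Condition (b) gives $w\in\cC$. Let $E,E'$ be the two bundles outside the pair, and let $\cK=\langle E_i,E_{i+1}\rangle$. Let $G\in\cK$ be a general Kronecker module of class $\pm\gamma$. If $n_in_{i+1}=0$, it is a shift of a power of one bundle of the pair. In every case, the indecomposable summands of $G$ are general members of one irreducible family.

\emph{Step 1: Construct $V$.} There is an indecomposable $\overline V\in\cK$ with $\RHom(\overline V,G)=0$. This was recalled in Sec.~\ref{sec:prelim} for $\chi(\gamma,\gamma)\le0$, and it follows by mutation otherwise. Mutate $\overline V$ to the right through the $E_j$ with $j>i+1$, and call the result $V^\vee$. Then $V$ is indecomposable and orthogonal to $E$, $E'$ and $G$. Its class is nonzero, so it is a nonzero multiple of $w$.

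By Lemma \ref{lem:orth} applied to $E$, a shift of $V$ lies in $\cW_{[E]}$. Replace $V$ by a general deformation of two copies of this shift. This keeps it orthogonal to $E$, $E'$ and $G$. By Proposition \ref{prop:gen}, $V$ is now a pure one-dimensional sheaf if $r(w)=0$, and a shift of a general prioritary bundle otherwise. In the second case we take the bundle itself or its shift by $[1]$, whichever has class a positive multiple of $w$. The objects orthogonal to $E$ and $E'$ form the category generated by an exceptional pair, and $V$ is one of them.

\emph{Step 2: Realize the pieces in $\cW_w$.} We claim that suitable shifts $G_1,G_2,G_3$ of $G$ and of the two bundles $E_j^{|n_j|}$ lie in $\cW_w$ and have classes $\xi_1,\xi_2,\xi_3$. We also claim that $G_0=G_1\oplus G_2\oplus G_3$ deforms to the general $U\in\cP$.

Suppose $r(w)\ne0$. Lemma \ref{lem:orth}, applied to the bundle of Step 1, puts a shift of each of the three objects in $\cW_w$. The summands of $G$ need the same shift, since they are general in one family. The resulting classes are $\pm\xi_k$, and \eqref{eq:mass} and (b) show that the signs are positive. By Proposition \ref{prop:gen}, the general deformation of $G_0$ lies in $\cP^+$. Here we use that $r\ge2$ when $r(w)<0$.

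Suppose $r(w)=0$. Then $L=c_1(w)$ is ample, and (b) says that the pieces have positive rank. In particular $r\geq3$. One of the exceptional bundles $E^\vee$ and $E^\vee\otimes K$ is orthogonal to all of $\cK$. By Lemma \ref{lem:orth} and Proposition \ref{prop:gen}, a shift of $G$ is then a torsion-free sheaf or the dual of one. Use this shift, and do not shift the two bundles. By duality we may assume that $G_0$ is torsion-free. For a saturated subsheaf $A\subset G_0$, the sheaf $V\otimes A$ embeds in $V\otimes G_0$, which has no sections. So $(w,A)\le0$. Thus $G_0$ is $\mu_L$-semistable, and it lies in both $\cP$ and $\cW_w$.

This proves the claims. Hence $w\in\Theta$, and $V$ is orthogonal to the general $U$. Lemma \ref{lem:theta} gives part (3).

\emph{Step 3: Filter the general sheaf.} We have $\RHom(G_k,G_l)=0$ for $k>l$. So the filtration $G_3\subset G_2\oplus G_3\subset G_0$ extends uniquely to nearby modules. The general $U$ therefore has a filtration in $\cW_w$ whose factors are deformations of $G_3,G_2,G_1$. Two of these objects are rigid. The remaining factor is the component of $U$ in $\cK$ for the semiorthogonal decomposition given by the collection. Near $G_0$, the map sending an object to this component has a section given by direct sums, so it is dominant. This gives part (4).

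Lemma \ref{lem:ineq}, applied to the subobjects of classes $\xi_3$ and $\xi-\xi_1$, gives \eqref{eq:two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Parts (3) and (4) follow from Lemmas \ref{lem:theta} and \ref{lem:I} and Theorem \ref{thm:suff}. These also show that a multiple of each admissible class has a section on $\cP^+$. In particular $\lambda(\Sigma(\xi))\subset\Eff(M)$.

Conversely, let $D\subset M$ be a prime divisor, different from $B$ if $r\le2$. Corollary \ref{cor:lift} gives a section of some $\lambda(u)$ on $\cP$ cutting out a multiple of $D$. Either $r(u)\ge0$, or $r\ge3$ and the section extends to $\cP^+$. By Proposition \ref{prop:bound} and Theorem \ref{thm:nec}, $u\in\Theta\subset\Sigma(\xi)$. This proves (1).

All admissible classes lie in $\Theta$ by Proposition \ref{prop:bound}. So $\Sigma(\xi)$ is the convex hull of $\Theta$, and it has finitely many extremal rays by Lemmas \ref{lem:bdry} and \ref{lem:span}. A class of Type I is extremal because it lies on the boundary of the round cone $\overline\cC$. For a class $w$ of Type II, the inequalities \eqref{eq:two} hold on $\Sigma(\xi)$, and both are equalities only on the line $\RR w$. So $w$ is extremal, which proves (2). \qed

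\section{Examples}\label{sec:ex}
We now prove Theorem \ref{thm:17}, which treats the first Hilbert scheme beyond the table in \cite{Ry}.

\subsection{The effective cone of the Hilbert scheme of $17$ points}
Let $\xi=[I_Z]$ with $Z$ of length $17$. Here $\lambda$ is an isomorphism, and $X_{a,b}=\lambda(w)$ for the class $w\in\xi^\perp$ of rank one and slope $(a,b)$. We have
\begin{gather*}
q(w)=(a+1)(b+1)-17,\qquad m(w,u)=(a+b+2)\,r(u)+\deg u,\\
(w,\OO(-s,-t))=17+st-t(a+1)-s(b+1).
\end{gather*}
The following table lists five classes of Type II with their pieces. In it, $W$ is a scheme of length $4$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|c|}
\hline
$(a,b)$&$\xi_1$&$\xi_2$&$\xi_3$\\\hline
$(\frac{112}{15},\frac{16}{15})$&$-\OO(-9,-3)$&$\OO(-1,-2)$&$\OO(-8,-1)$\\\hline
$(\frac{20}3,\frac43)$&$-\OO(-9,-3)$&$I_W(-4,-1)$&$\OO(-5,-2)$\\\hline
$(\frac{40}9,\frac{20}9)$&$\OO(-4,-3)-2\OO(-6,-4)$&$\OO(-3,-3)$&$\OO(-5,-2)$\\\hline
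$(4,\frac52)$&$-2\OO(-6,-4)$&$\OO(-4,-3)$&$\OO(-3,-3)+\OO(-5,-2)$\\\hline
$(\frac{18}5,\frac{14}5)$&$-\OO(-5,-5)$&$-\OO(-7,-4)$&$3\OO(-4,-3)$\\\hline
\end{tabular}
\end{center}

In the first and last rows the three line bundles form an exceptional collection, which we complete on the right. In the second row we insert two bundles into the exceptional pair $(\OO(-9,-3),\OO(-5,-2))$. The middle piece lies in their span because $\chi(\xi_3,\xi_2)=\chi(\xi_2,\xi_1)=0$, and it has $\chi(\xi_2,\xi_2)=-7$. The third and fourth rows come from the collection
$$(E_1,E_2,E_3,E_4)=\big(\OO(-6,-4),\OO(-4,-3),\OO(-3,-3),\OO(-5,-2)\big)$$
with $i=1$ and $i=3$. The grouped pieces $\gamma=[E_2]-2[E_1]$ and $\gamma'=[E_3]+[E_4]$ have $\chi(\gamma,\gamma)=-7$ and $\chi(\gamma',\gamma')=0$. In each row, condition (b) follows from the formulas above.

Applying \eqref{eq:two} to the first, third and fifth rows gives the inequalities
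\begin{gather*}
a+8b\ge16,\qquad3a+9b\ge32,\qquad2a+5b\ge20,\\
5a+8b\ge40,\qquad3a+4b\ge22,\qquad5a+5b\ge32.
\end{gather*}
Their homogeneous forms hold on $\Sigma(\xi)$ and on $B=-2X_{0,0}$, hence on the effective cone. We also have $b\ge0$, by moving one point along a line that misses the other sixteen. The class $X_{16,0}$ has Type I. In the sequence of effective classes
$$B,\ X_{16,0},\ X_{\frac{112}{15},\frac{16}{15}},\ X_{\frac{20}3,\frac43},\ X_{\frac{40}9,\frac{20}9},\ X_{4,\frac52},\ X_{\frac{18}5,\frac{14}5},\ X_{\frac{14}5,\frac{18}5},$$
each consecutive pair gives equality in one of these seven inequalities. Together with their mirror images, these edges close up. This proves the first claim of Theorem \ref{thm:17}.

\subsection{An edge with no exceptional bundle}
The edge $5a+8b=40$ comes from the decomposition $\xi=\gamma+\gamma'$ into two Kronecker classes, neither of which is rigid. The integral classes orthogonal to this edge are the $x\gamma+y\gamma'$ with $x,y\in\ZZ$. We have $\chi(\gamma',\gamma)=0$ and $\chi(\gamma,\gamma')=-26$, so
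$$\chi(x\gamma+y\gamma',x\gamma+y\gamma')=-x(7x+26y).$$
For an exceptional class this would equal $1$. That forces $x=\pm1$ and $26y=\mp8$, which is impossible. This completes the proof of Theorem \ref{thm:17}. \qed

\end{document}
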